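\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Lik}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\scheme}[2]{\par\medskip\noindent
  \fbox{\parbox{0.97\textwidth}{\textbf{#1.} #2}}\par\medskip}

\title{Preferential attachment with unobserved arrival times:\\
inference in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a preferential attachment graph is observed without the order in which its
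edges arrived, its likelihood is a sum over all such orders. We show that this
sum, and the posterior law of the order, are tractable in a model that has
cycles and is not exchangeable: the $(\alpha,T)$-graph with geometric
interarrival times, which includes the Yule--Simon model. If the power law
exponent lies in $(2,3)$, we sample the posterior to any accuracy in total
variation, and approximate the likelihood to any relative accuracy. The
algorithm is correct on every input, and runs in polynomial time with high
probability on graphs drawn from the model. For every exponent, a
polynomial-time estimator of the arrival times attains the Bayes risk
asymptotically. The proofs represent the posterior as a perturbation of a
log-concave distribution of edge ages, and control the perturbation by a
transport argument.
\end{abstract}

Statistical models of growing networks face a trade-off. If the edges of a
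graph are exchangeable \cite{CD}, the order of their arrival can be ignored,
but power law degree distributions are then confined to exponents $\eta<2$
\cite{BFMT}. Preferential attachment produces exponents $\eta>2$, and its
likelihood depends on the order. Bloem-Reddy and Orbanz \cite{BO} place both
kinds of model in one class, the $(\alpha,T)$-graphs, and show that the
sequence $T$ of vertex arrival times separates the two regimes. In a snapshot
of a network, however, $T$ is not observed. To use a model with $\eta>2$, one
has to solve two problems:
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item Sample the history of the graph from its posterior distribution.
\item Evaluate the likelihood of the graph, which is a sum over all histories.
\end{enumerate}

For trees grown by affine preferential attachment, both have exact solutions
\cite{SZ,CX,CSY}. If each vertex brings a fixed number of edges and no other
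edges are added, the direction of the edges can be recovered by peeling
\cite{SMGS}. Histories are then linear extensions of a known partial order,
and these can be sampled efficiently \cite{KK}. Neither approach applies once
edges also form between existing vertices. For such graphs, the available
methods are importance sampling \cite{Wiuf,GH}, sequential Monte Carlo
\cite{BO2,Young} and Markov chain Monte Carlo \cite{BKS}, including a Gibbs
sampler designed for $(\alpha,T)$-graphs \cite{BFMT}. To our knowledge, none of
them is known to reach a prescribed accuracy in polynomial time. Cantwell,
St-Onge and Young \cite{CSY} name inference for networks that are not trees as
an open challenge.

This work gives polynomial-time guarantees for (i) and (ii) in
$(\alpha,T)$-graphs with geometric interarrival times. This family contains the
Yule--Simon model \cite{Simon}, and realizes every exponent $\eta>2$.

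Section~\ref{sec:rep} describes the posterior. We replace the order of the
edges by real-valued ages, and give each vertex the age of its oldest edge.
Since a maximum is convex, a linear cost on edge and vertex ages defines a
log-concave density. For $\eta<3$, the posterior is obtained from this density
by rejection sampling.

Section~\ref{sec:comp} contains the main results. For $\eta<3$, the acceptance
probability is at least inverse polynomial on typical graphs
(Theorem~\ref{thm:accept}), and hence (i) and (ii) can be solved to any
accuracy in polynomial time (Theorem~\ref{thm:main}). For arbitrary $\eta$, we
solve both problems in a weaker sense (Theorem~\ref{thm:all}). The proofs use
the Knothe map \cite{Knothe} and displacement convexity \cite{McCann}, in the
manner of Klartag \cite{Kcube} and Cordero-Erausquin and Gozlan \cite{CG}.

Section~\ref{sec:ex} applies these results to the estimation of arrival times
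and to unknown parameters, and lists the cases that remain open. All proofs are
in the appendix.

\section{Preferential attachment and latent histories}
\label{sec:rep}

Fix $\alpha<1$ and $\beta\in(0,1)$. Following \cite{BO}, a multigraph with
$n\geq2$ edges is generated as a sequence $L_1,\ldots,L_{2n}$ of vertices, in
which $(L_{2i-1},L_{2i})$ is the $i$th edge. Let $X_m$ indicate that $L_m$ is
a new vertex, and write $K_m:=X_1+\cdots+X_m$.

\scheme{$(\alpha,T)$-graph with geometric interarrival times}{Set $X_1=1$, and
draw $X_2,X_3,\ldots$ independently from $\text{Bernoulli}(\beta)$. If
$X_{m+1}=0$, let $L_{m+1}$ be the existing vertex $v$ with probability
$(\deg_v(m)-\alpha)/(m-\alpha K_m)$, where $\deg_v(m)$ counts the occurrences
of $v$ in $L_1,\ldots,L_m$.}

The \textbf{arrival time} $T_v$ is the first index $m$ with $L_m=v$. By
\cite[Section 3.4]{BO}, the limiting degree distribution is a power law with
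exponent
\[
  \eta=1+\frac{1-\alpha\beta}{1-\beta}\in(2,\infty)\;.
\]
Throughout, $C$ denotes a finite constant that depends only on
$(\alpha,\beta)$ and may change from line to line. The same holds for the
constants implicit in $O(\cdot)$.

\subsection{Unlabeled graphs}

To erase the temporal information, we rename the edges by a uniform random
permutation of $[n]$, name the two ends of each edge in uniform random order,
and drop the vertex labels. The observation $G$ is the resulting partition of
the $2n$ named ends into vertices. It carries the same information as the
isomorphism class of the graph.

Let $g$ be a value of $G$, with $k$ vertices of degrees $d_v$. A
\textbf{history} $h$ of $g$ consists of a permutation $\sigma$, where
$\sigma(e)$ is the position of edge $e$, and a choice of the first end of each
edge. There are $2^nn!$ histories, and each determines the variables $X_m$,
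$K_m$ and $T_v$. Multiplying the transition probabilities shows that the pair
$(g,h)$ has probability $b(g)w(h)/(2^nn!)$, where
\[
  b(g):=\beta^{k-1}(1-\beta)^{2n-k}\prod_v\frac{\Gamma(d_v-\alpha)}{\Gamma(1-\alpha)}
  \quad\text{and}\quad
  w(h):=\prod_{m=1}^{2n-1}(m-\alpha K_m)^{X_{m+1}-1}\;.
\]
The \textbf{posterior} and the \textbf{likelihood} are therefore
\begin{equation}\label{eq:post}
  \pi_g(h)=\frac{w(h)}{\sum_{h'}w(h')}
  \qquad\text{and}\qquad
  \Lik(g)=\bbP(G=g)=\frac{b(g)}{2^nn!}\sum_hw(h)\;.
\end{equation}
The probability of the isomorphism class of $g$ differs from $\Lik(g)$ by a
factor that does not depend on the parameters.

Some assumption on the arrival times is needed. If they are prescribed, as in
the $(\alpha,t)$-graphs of \cite{BO}, it is hard even to tell whether the
likelihood vanishes.

\begin{proposition}\label{prop:np}
It is NP-complete to decide, given $g$ and $1=t_1<\cdots<t_k\leq2n$, whether
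$g$ has a history with arrival times $t_1,\ldots,t_k$.
\end{proposition}

\subsection{Representation result}

Define
\[
  c:=\frac{1-\alpha}{1-\alpha\beta}>0
  \qquad\text{and}\qquad
  a:=1-2\beta c=\frac{3-\eta}{\eta-1}\in(-1,1)\;.
\]
Give each edge $e$ an \textbf{age} $y_e>0$, and consider the convex function
\[
  V(y):=a\sum_ey_e+c\sum_v\max_{e\ni v}y_e\;.
\]
This is the Lov\'asz extension \cite{Lovasz} of a submodular function of edge
sets. Extensions of this type have been used as penalties for scale-free graphs
in \cite{DC}.

Sorting the edges from oldest to youngest turns $y$ into a permutation
$\sigma$. Write $y_{(1)}>\cdots>y_{(n)}>y_{(n+1)}:=0$ for the sorted ages, and
$\tau_i:=y_{(i)}-y_{(i+1)}$ for their gaps. The first $i$ edges cover $K_{2i}$
vertices, so
\begin{equation}\label{eq:gaps}
  V(y)=\sum_{i=1}^nif_i\tau_i
  \qquad\text{where}\qquad
  \kappa_i:=\frac{K_{2i}}{2i}
  \quad\text{and}\quad
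  f_i:=a+2c\kappa_i=1+2c(\kappa_i-\beta)\;.
\end{equation}

Now suppose $\eta<3$, which is equivalent to $a>0$. Then
\begin{equation}\label{eq:q}
  q(y):=e^{-V(y)}/I
  \qquad\text{with}\qquad
  I:=\int_{(0,\infty)^n}e^{-V(y)}\,dy
\end{equation}
is a log-concave probability density. By \eqref{eq:gaps}, it gives the
permutation $\sigma$ a probability proportional to $\prod_if_i^{-1}$. The
constants $a$ and $c$ are chosen so that the logarithms of this weight and of
$w$ agree to first order around $\kappa_i=\beta$.

The product $w\prod_if_i$ depends only on $(X_1,\ldots,X_{2n})$. Let $M$ be its
maximum over all binary sequences with $X_1=1$ and $K_{2n}=k$. Dynamic
programming over the pairs $(m,K_m)$ computes $M$ in $O(n^2)$ steps.

\scheme{Age sampler}{Draw $y$ from $q$. Form a history $h$ by sorting the edges
by decreasing age and choosing the first end of each edge by a fair coin. Accept
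$h$ with probability $w(h)\prod_if_i/M$, and otherwise start a new round.}

Denote by $\rho(g)>0$ the probability that a round accepts.

\begin{proposition}\label{prop:rep}
Let $\eta<3$. For every $g$, the age sampler returns a history with law
$\pi_g$, and $\Lik(g)=b(g)\,I\,M\,\rho(g)$.
\end{proposition}

\section{Posterior computation}
\label{sec:comp}

Running times count operations on real numbers at unit cost. We use the
following result on log-concave densities \cite{AK,FKP,LV}.

\begin{fact}\label{fact}
Let $F$ be a convex, $\lambda$-Lipschitz function on $[0,r]^n$ that can be
evaluated in polynomial time. In time polynomial in $n$, $r$, $\lambda$ and
$1/\varepsilon$, one can draw a point whose law is within $\varepsilon$ in
total variation of the density proportional to $e^{-F}$. In the same time, one
can compute a number that, with probability at least $1-\varepsilon$, is within
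a factor $1\pm\varepsilon$ of $\int e^{-F}$.
\end{fact}

\subsection{Exponents below three}

Each round of the age sampler is thus cheap, and the question is how many
rounds are needed. The answer depends on how far the growth of the vertex set
deviates from a straight line. We measure this by
\[
  S:=\sum_{i=1}^n(\kappa_i-\beta)^2
  \qquad\text{and}\qquad
  s(g):=\log n+\E_{\pi_g}[S]\;.
\]

\begin{theorem}\label{thm:accept}
Let $\eta<3$. Every graph $g$ satisfies $\rho(g)\geq e^{-Cs(g)}$. If $G$ is
drawn from the model, then for all $\varepsilon\in(0,1)$,
\[
  \bbP\bigl(\rho(G)\geq(\varepsilon/n)^C\bigr)\geq1-\varepsilon\;.
\]
\end{theorem}

Agreement to first order does not suffice to prove this. It shows that the
posterior is the proposal, reweighted by a penalty of order $S$. The proposal
could still concentrate on histories with large $S$, which the penalty then
removes. To exclude that, we move the posterior a fraction $t$ of the way
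towards $q$, along a transport map. By log-concavity, the move reduces the
relative entropy by at least a fraction $t$. Since the posterior minimizes the
sum of relative entropy and expected penalty, the penalty must rise by as much.
Small moves of the ages, however, affect the penalty only to second order in
$t$, apart from a term of order $s(g)$. For $a>0$, a transport inequality bounds
the size of the moves, and the relative entropy is forced to be $O(s(g))$.

\begin{theorem}\label{thm:main}
Let $\eta<3$. There is a randomized algorithm that, given $g$ and
$\varepsilon\in(0,1)$, returns a history $\hat h$ and a number $\hat\Lik$ with
the following properties.
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item For every $g$, the law of $\hat h$ is within $\varepsilon$ of $\pi_g$ in
total variation.
\item For every $g$, one has $|\hat\Lik/\Lik(g)-1|\leq\varepsilon$ with
probability at least $1-\varepsilon$.
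\item If the input is drawn from the model, the algorithm halts within
$(n/\varepsilon)^C$ steps with probability at least $1-\varepsilon$.
\end{enumerate}
The constant $C$ is bounded on compact subsets of
$\{(\alpha,\beta):\eta<3\}$.
\end{theorem}

An input that does not come from the model can slow the algorithm down, but it
cannot invalidate the output. The exponent that our proof gives is large, and
we have not tried to optimize it.

\subsection{Arbitrary exponents}

If $\eta\geq3$, it no longer costs anything to make an edge between two older
vertices older, and $e^{-V}$ need not be integrable. We add the convex term
\begin{equation}\label{eq:R}
  R(y):=2\sum_e(y_e-2\log n)_++2\Bigl(\sum_ey_e-4n\Bigr)_+\;,
\end{equation}
sample the density proportional to $e^{-V-R}$, and omit the rejection step. The
result approximates the posterior in a normalized Wasserstein distance, a
criterion familiar from spin glasses \cite{AMS}.

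\begin{theorem}\label{thm:all}
Let $\alpha<1$ and $\beta\in(0,1)$ be arbitrary. There is a randomized
polynomial-time algorithm that, given $g$, returns a permutation $\hat\sigma$
and a number $\hat\ell$ with the following properties. For each $g$, one can
couple $\hat\sigma$ to the permutation $\sigma$ of a history drawn from
$\pi_g$ such that, for input $G$ drawn from the model,
\[
  \E\Bigl[\frac1{n^2}\sum_e|\hat\sigma(e)-\sigma(e)|\Bigr]\leq\frac{C}{\sqrt{\log n}}
  \qquad\text{and}\qquad
  \E\bigl|\hat\ell-\log\Lik(G)\bigr|\leq C\sqrt n\,(\log n)^3\;.
\]
\end{theorem}

\section{Examples}
\label{sec:ex}

\subsection{The Yule--Simon graph}

For $\alpha=0$, the posterior weight of a history is proportional to
$\prod_v(T_v-1)$, where the product omits the first vertex. The potential is
\[
  V(y)=(1-2\beta)\sum_ey_e+\sum_v\max_{e\ni v}y_e\;,
\]
and Theorem~\ref{thm:main} applies for $\beta<1/2$. For general $\alpha$, the
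condition $\eta<3$ reads $\beta<1/(2-\alpha)$.

\subsection{Estimating arrival times}

Estimating when each part of a network appeared is the basic task of network
archaeology \cite{Young}. Let $\mathcal{R}_n$ be the infimum of
$\E\sum_v|\hat T_v-T_v|$ over all estimators $(\hat T_v)$ based on $G$, with no
limit on computation. The loss is measured on the scale $n^2$, since both the
number of vertices and their arrival times are of order $n$. On this scale,
restricting to polynomial time costs nothing.

\begin{corollary}\label{cor:risk}
For all $\alpha<1$ and $\beta\in(0,1)$, some polynomial-time estimator
satisfies
\[
  \E\sum_v|\hat T_v-T_v|\leq\mathcal{R}_n+Cn^2/\sqrt{\log n}\;.
\]
If $\eta<3$, the last term can be replaced by any $\varepsilon>0$, in time
polynomial in $n$ and $1/\varepsilon$.
\end{corollary}

\subsection{Unknown parameters}

\begin{corollary}\label{cor:bayes}
Fix a compact subset of $\{(\alpha,\beta):\eta<3\}$. Let
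$\theta=(\alpha,\beta)$ be drawn from a known prior on $N$ points of this set,
and let $G$ be generated given $\theta$, with true history $H$. In time
polynomial in $n$, $N$ and $1/\varepsilon$, one can compute from $G$ a pair
$(\hat\theta,\hat h)$ such that the laws of $(G,\hat\theta,\hat h)$ and
$(G,\theta,H)$ are within $\varepsilon$ in total variation.
\end{corollary}

\subsection{Classification by arrival times}

Table~\ref{tab} summarizes how the difficulty of inference depends on the
arrival times. Three questions remain open. We do not know whether
Theorem~\ref{thm:main} extends to $\eta\geq3$, nor whether its running time can
be made polynomial in the worst case. Finally, our argument uses that the two
ends of an edge create vertices independently. It does not cover other
interarrival laws, or the models of \cite{Young}, in which the graph is
connected at all times.

\begin{table}[ht]
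\centering\small
\begin{tabular}{lll}
\toprule
Arrival times & Posterior sampling & Reference\\
\midrule
exchangeable & trivial (uniform law) & \cite{CD,BO}\\
one vertex per edge (trees) & exact, polynomial time & \cite{CX,CSY}\\
geometric, $\eta<3$ & total variation, polynomial time w.h.p.
  & Theorem~\ref{thm:main}\\
geometric, any $\eta$ & Wasserstein, polynomial time & Theorem~\ref{thm:all}\\
prescribed in the input & NP-hard in the worst case & Proposition~\ref{prop:np}\\
\bottomrule
\end{tabular}
\caption{Recovering the history of an unlabeled $(\alpha,T)$-graph.}
\label{tab}
\end{table}

\appendix
\section{Proofs}

We use Hardy's inequality in the following form. The averaging matrix $A$,
defined by $(Au)_m=m^{-1}\sum_{j\leq m}u_j$, has operator norm at most $2$ on
$\ell^2$. So does its transpose, $(A^\top u)_i=\sum_{j\geq i}u_j/j$.

\subsection{Proofs for Section~\ref{sec:rep}}

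\begin{proof}[Proof of Proposition~\ref{prop:np}]
A history is a certificate, so the problem is in NP. Let $g$ be a connected
simple graph, and let $3\leq r\leq k$. We reduce from the question whether $g$
has a clique on $r$ vertices. We may assume $n\geq\binom r2+k-r$, since the
answer is negative otherwise. Set
\[
  t_1=1\;,\qquad t_j=2(j-1)\ \text{ for }2\leq j\leq r\;,\qquad
  t_j=2\bigl(\tbinom r2+j-r\bigr)\ \text{ for }r<j\leq k\;.
\]
In a history with these arrival times, the first $\binom r2$ edges cover $r$
vertices, and hence form a clique. Conversely, given a clique, list a spanning
star of the clique, then its other edges, then one edge for each remaining
vertex that joins it to an earlier vertex, and then all remaining edges. With
new vertices placed at second ends, this history has the prescribed arrival
times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
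On the set of ages that induce a given $\sigma$, the map from $y$ to
$(\tau_1,\ldots,\tau_n)$ is a volume-preserving bijection onto $(0,\infty)^n$.
By \eqref{eq:gaps}, a round proposes $h$ with probability
$(2^nn!\,I\prod_if_i)^{-1}$. It therefore proposes and accepts $h$ with
probability $w(h)/(2^nn!\,IM)$. Both claims follow from \eqref{eq:post}.
\end{proof}

\subsection{Weights and fluctuations}

Define
\[
  \varphi(\kappa):=-\int_0^\kappa\frac{1-\alpha}{1-\alpha x}\,dx
  \qquad\text{and}\qquad
  \Phi(m,K):=\int_0^K\log(m-\alpha x)\,dx\;,
\]
and set $B:=\Phi(2n,k)-\log(2n-1)!+2n\varphi(\beta)$.

\begin{lemma}\label{lem:weights}
Uniformly over binary sequences with $X_1=1$ and $K_{2n}=k$,
\[
  \log w=B+2\sum_{i=1}^n\bigl(\varphi(\kappa_i)-\varphi(\beta)\bigr)+O(\log n)\;.
\]
\end{lemma}

\begin{proof}
On the convex region $\{0\leq K\leq m\}$, we have
$m-\alpha K\geq\min(1,1-\alpha)m$, so the second derivatives of $\Phi$ are
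$O(1/m)$. Taylor's formula gives
\[
  \Phi(m+1,K_{m+1})-\Phi(m,K_m)
  =X_{m+1}\log(m-\alpha K_m)+\int_0^{K_m/m}\frac{dx}{1-\alpha x}+O(1/m)\;.
\]
Since $\log(m-\alpha K_m)=\log m-\int_0^{K_m/m}\alpha(1-\alpha x)^{-1}dx$, it
follows that
\[
  (X_{m+1}-1)\log(m-\alpha K_m)
  =\Phi(m+1,K_{m+1})-\Phi(m,K_m)-\log m+\varphi(K_m/m)+O(1/m)\;.
\]
Sum over $m<2n$. The function $\varphi$ is Lipschitz on $[0,1]$, and
$K_{2i-1}/(2i-1)=\kappa_i+O(1/i)$. Hence
$\sum_{m<2n}\varphi(K_m/m)=2\sum_i\varphi(\kappa_i)+O(\log n)$.
\end{proof}

\begin{lemma}\label{lem:tail}
If $G$ is drawn from the model, then $\E e^{s(G)/8}\leq Cn^{1/4}$. In
particular, $\E s(G)\leq C\log n$.
\end{lemma}

\begin{proof}
Let $\zeta_1:=0$ and $\zeta_m:=X_m-\beta$ for $2\leq m\leq2n$. Then
$K_m/m-\beta=(1-\beta)/m+(A\zeta)_m$, so $S\leq4+2\|A\zeta\|^2$. The
eigenvalues $\lambda_j$ of $AA^\top$ are at most $4$, and their sum is at most
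$1+\log2n$. For an independent standard Gaussian vector $\mathcal{N}$,
Hoeffding's lemma gives
\[
  \E e^{\|A\zeta\|^2/4}=\E e^{\langle\mathcal{N},A\zeta\rangle/\sqrt2}
  \leq\E e^{\|A^\top\mathcal{N}\|^2/16}
  =\prod_j(1-\lambda_j/8)^{-1/2}\leq e^{(1+\log2n)/8}\;.
\]
Thus $\E e^{S/8}\leq Cn^{1/8}$. Since $s(G)=\log n+\E[S\mid G]$, both claims
follow from Jensen's inequality.
\end{proof}

\subsection{Lifting the posterior to ages}

Fix $g$. We treat two settings at once:
\begin{itemize}
\item[(I)] $\eta<3$, $f_0:=a$ and $R:=0$.
\item[(II)] $\eta$ is arbitrary, $f_0:=1/2$, and $R$ is as in \eqref{eq:R}.
\end{itemize}
In both, $q:=e^{-V-R}/I$ is a log-concave probability density on
$(0,\infty)^n$, with normalizing constant $I$. In (I), this agrees with
\eqref{eq:q}. In (II), the bounds $|a|<1$ give
\begin{equation}\label{eq:VR}
  \sum_ey_e-8n\;\leq\;V(y)+R(y)\;\leq\;\lambda\sum_ey_e
  \qquad\text{where}\qquad\lambda:=5+2c\;,
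\end{equation}
and $V+R$ is $\lambda$-Lipschitz in each coordinate.

Set $f_i^+:=\max(f_i,f_0)$, which equals $f_i$ in (I). Draw a history from
$\pi_g$, and independent standard exponential variables $\xi_1,\ldots,\xi_n$.
Let $y$ be the vector of ages that induces the permutation $\sigma$ of this
history and has gaps $\tau_i=\xi_i/(if_i^+)$. Denote the density of $y$ by $p$.
If $\bar w(\sigma)$ is the average of $w$ over the $2^n$ histories with
permutation $\sigma$, then
\[
  p(y)=\frac{b(g)\bar w(\sigma)}{\Lik(g)}\,\prod_if_i^+\,
  \exp\Bigl(-\sum_iif_i^+\tau_i\Bigr)\;.
\]
Comparison with \eqref{eq:gaps} shows that
\begin{equation}\label{eq:pq}
  p=\frac{e^{-U}q}{Z}
  \qquad\text{with}\qquad
  Z:=\frac{\Lik(g)}{b(g)e^BI}\;,
\end{equation}
where
\[
  U(y):=B-\log\bar w(\sigma)-\sum_i\log f_i^++Y(y)-R(y)
  \quad\text{and}\quad
  Y(y):=\sum_ii(f_i^+-f_i)\tau_i\geq0\;.
\]
By Lemma~\ref{lem:weights},
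\begin{equation}\label{eq:U}
  U=\sum_i\psi(\kappa_i)+Y-R+O(\log n)\;,
\end{equation}
for the function
$\psi(\kappa):=2\varphi(\beta)-2\varphi(\kappa)-\log\max(a+2c\kappa,f_0)$.
This function is bounded on $[0,1]$ and vanishes at $\beta$. Wherever
$a+2c\kappa>f_0$, and in particular near $\beta$,
\[
  \psi'(\kappa)=\frac{2(1-\alpha)}{1-\alpha\kappa}-\frac{2c}{a+2c\kappa}
  =\frac{2c(2-\alpha)(\kappa-\beta)}{(1-\alpha\kappa)(a+2c\kappa)}\;.
\]
Hence $|\psi(\kappa)|\leq C(\kappa-\beta)^2$ in both settings. In (I), the
formula holds on all of $(0,1]$, and $\psi\geq0$.

We write $S(y)$ and $\kappa_i(y)$ for the values at the permutation induced by
$y$, and $O_i(y)$ for the set of the $i$ oldest edges. The next lemma says that
moving the ages changes $S$ by a quadratic cost, which saturates for large
moves.

\begin{lemma}\label{lem:stable}
Let $y\sim p$, and let $y'$ be any random vector of almost surely distinct ages
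on the same probability space. Set $r_i:=|O_i(y)\setminus O_i(y')|$. Then
\[
  \E\sum_i(r_i/i)^2+\E S(y')\;\leq\;
  C\Bigl(s(g)+\E\sum_e\min\bigl((y'_e-y_e)^2,1\bigr)\Bigr)\;.
\]
\end{lemma}

\begin{proof}
Given the history, $y_{(i)}=\sum_{j\geq i}\xi_j/(jf_j^+)$ has variance $O(1/i)$
and mean $\log(n/i)+(A^\top u)_i+O(1/i)$, where $u_j:=1/f_j^+-1$. Since
$|u_j|\leq C|\kappa_j-\beta|$, Hardy's inequality yields
\begin{equation}\label{eq:clock}
  \E\sum_i\bigl(y_{(i)}-\log(n/i)\bigr)^2\leq Cs(g)\;.
\end{equation}
Name each edge by its rank under $y$, and write $y'_j=\log(n/j)+\delta_j$. We
claim that, deterministically,
\begin{equation}\label{eq:rearr}
  \sum_i(r_i/i)^2\leq C\Bigl(1+\sum_j\min(\delta_j^2,1)\Bigr)\;.
\end{equation}

Fix $i$. When $y$ is replaced by $y'$, exactly $r_i$ edges $j\leq i$ leave
$O_i$, and $r_i$ edges $j>i$ enter it. Under $y'$, each entering edge is older
than each leaving edge. So either all leaving edges satisfy
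$y'_j\leq\log(n/i)$, or all entering edges satisfy $y'_j>\log(n/i)$. In both
cases, at least $r_i$ indices $j$ satisfy $|\delta_j|\geq|\log(j/i)|$.
Therefore $r_i\leq\min(i,N)+|J_i|$, where
\[
  N:=|\{j:|\delta_j|>1\}|
  \qquad\text{and}\qquad
  J_i:=\{j:|\log(j/i)|\leq|\delta_j|\leq1\}\;.
\]
For the first term, $\sum_i\min(i,N)^2/i^2\leq2N$. For the second, note that
$|J_i|^2\leq1+4\sum_{j\in J_i}|j-i|$, because the elements of $J_i$ are
distinct integers. If $j\in J_i$, then $i\geq j/3$ and
$|i-j|\leq2j|\delta_j|$. For each $j$ with $|\delta_j|\leq1$, this gives
\[
  \sum_{i:\,j\in J_i}\frac{|j-i|}{i^2}
  \leq\frac{9}{j^2}\cdot2\,(2j\delta_j)^2=72\,\delta_j^2\;.
\]
Summing over $j$ proves \eqref{eq:rearr}.

Now $\min(\delta_j^2,1)\leq2(y_{(j)}-\log(n/j))^2+2\min((y'_j-y_j)^2,1)$, so
\eqref{eq:clock} and \eqref{eq:rearr} give the bound on $\E\sum_i(r_i/i)^2$.
Exchanging $r_i$ edges changes the number of covered vertices by at most
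$2r_i$. Hence $|\kappa_i(y')-\kappa_i(y)|\leq r_i/i$, and
$S(y')\leq2S(y)+2\sum_i(r_i/i)^2$.
\end{proof}

\subsection{Transport}

Write $\cK:=\KL(p\,\|\,q)$ for the relative entropy. Both $p$ and $q$ are
bounded above and below by functions of the form $c_1\exp(-c_2\sum_ey_e)$, with
positive constants that may depend on $g$. Hence $\cK$ is finite, and all
conditional densities of $p$ and $q$ are bounded above and below on bounded
intervals.

Let $\Theta$ be the Knothe map from $p$ to $q$. Its coordinate $\Theta_e$
depends only on $y_1,\ldots,y_e$. As a function of $y_e$, it is the increasing
map that sends the conditional law of the $e$th coordinate under $p$, given
$(y_j)_{j<e}$, to that under $q$, given $(\Theta_j(y))_{j<e}$. This is a
locally bi-Lipschitz bijection of $(0,\infty)$, and we denote its derivative by
$\Theta'_e$. For $y\sim p$ and $t\in(0,1)$, set
\[
  y':=\Theta(y)\sim q\;,\qquad D:=y'-y\;,\qquad y^t:=y+tD\;.
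\]

\begin{lemma}\label{lem:transport}
Let $\chi(r):=r-1-\log r$. In both settings,
\begin{align}
  t\,\cK&\leq\E U(y^t)-\E U(y)\;,\label{eq:T1}\\
  \E\sum_e\chi(1/\Theta'_e)&\leq\cK\;.\label{eq:T2}
\end{align}
In setting (I), moreover,
\begin{equation}\label{eq:T3}
  \E\sum_e\min(D_e^2,|D_e|)\leq32a^{-2}\,\cK\;.
\end{equation}
\end{lemma}

Inequality \eqref{eq:T3} has the form of Talagrand's inequality for the
exponential law \cite{Tal}. The idea of gaining convexity by a coordinatewise
change of variables is from \cite{Kmoment}.

\begin{proof}
The maps $\Theta$ and $y\mapsto y^t$ are triangular and increasing. Apply the
one-dimensional change of variables formula once in each coordinate. It shows
that $y^t$ has a density $p_t$, and that almost surely
\[
  q(y')\prod_e\Theta'_e=p(y)=p_t(y^t)\prod_e(1-t+t\Theta'_e)\;.
\]
Define
\begin{align*}
  \Gamma_t&:=\log q(y^t)-(1-t)\log q(y)-t\log q(y')\;,\\
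  \chi_t(r)&:=\log(1-t+tr)-t\log r\;.
\end{align*}
Both are nonnegative, by concavity of $\log q$ and of the logarithm. The two
identities above combine to
\[
  \log\frac{p_t(y^t)}{q(y^t)}+\Gamma_t+\sum_e\chi_t(\Theta'_e)
  =(1-t)\log\frac{p(y)}{q(y)}\;.
\]
Taking expectations,
\begin{equation}\label{eq:convex}
  \KL(p_t\,\|\,q)+\E\Gamma_t+\E\sum_e\chi_t(\Theta'_e)=(1-t)\cK\;,
\end{equation}
and all three terms on the left are nonnegative.

The function $U$ grows at most linearly, so it is integrable under $p$ and
$p_t$. By \eqref{eq:pq}, we have $\cK=-\E U(y)-\log Z$, and
\[
  \KL(p_t\,\|\,q)=\KL(p_t\,\|\,p)-\E U(y^t)-\log Z\geq\cK+\E U(y)-\E U(y^t)\;.
\]
Together with \eqref{eq:convex}, this gives \eqref{eq:T1}. As $t\uparrow1$, we
have $\chi_t(r)/(1-t)\to\chi(1/r)$, so \eqref{eq:T2} follows from
\eqref{eq:convex} and Fatou's lemma.

In setting (I), change variables to $z_e:=e^{-ay_e/2}\in(0,1)$. The density $q$
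becomes proportional to
\[
  \prod_ez_e\;\prod_v\Bigl(\min_{e\ni v}z_e\Bigr)^{2c/a}\;,
\]
and both products are log-concave. Relative entropy is unchanged, and $\Theta$
remains triangular and increasing in the new coordinates. Thus
\eqref{eq:convex} also holds for linear interpolation between $z$ and
$z':=(e^{-ay'_e/2})_e$. For $t=1/2$, the first product alone shows that
\[
  \Gamma_{1/2}\geq\sum_e\log\frac{z_e+z'_e}{2\sqrt{z_ez'_e}}
  =\sum_e\log\cosh(aD_e/4)\geq\frac{a^2}{64}\sum_e\min(D_e^2,|D_e|)\;.
\]
Here we used $\log\cosh x\geq\min(x^2,|x|)/4$ and $a<1$. Since
$\E\Gamma_{1/2}\leq\cK/2$, this proves \eqref{eq:T3}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:accept}}

We work in setting (I). There $Y=R=0$, and \eqref{eq:U} gives
$-C\log n\leq U\leq C(S+\log n)$. By \eqref{eq:T1} and
Lemma~\ref{lem:stable}, there is a constant $C_1$ such that, for all
$t\in(0,1)$,
\[
  t\,\cK\leq C_1\Bigl(s(g)+\E\sum_e\min(t^2D_e^2,1)\Bigr)\;.
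\]
A single value of $t$ does not suffice, since many displacements could be of
size about $1/t$. We therefore average over scales. For every real $x$,
\[
  \sum_{j\geq1}2^j\min(4^{-j}x^2,1)\leq4\min(x^2,|x|)\;,
\]
as one sees by splitting the sum at $2^j=|x|$. Take $t=2^{-j}$, multiply by
$2^j$, and sum over $j=1,\ldots,J$. With \eqref{eq:T3}, this yields
\[
  J\cK\leq2^{J+1}C_1s(g)+128\,C_1a^{-2}\,\cK\;.
\]
The choice $J:=\lceil128\,C_1a^{-2}\rceil+1$ depends only on $(\alpha,\beta)$,
and gives $\cK\leq Cs(g)$. Consequently,
\[
  -\log Z=\cK+\E U(y)\leq Cs(g)\;.
\]
By Proposition~\ref{prop:rep} and \eqref{eq:pq}, we have $\rho(g)=e^BZ/M$.
Lemma~\ref{lem:weights} and $\psi\geq0$ show that $\log M\leq B+C\log n$. Hence
$\rho(g)\geq e^{-Cs(g)}$. The second claim follows from Lemma~\ref{lem:tail}
and Markov's inequality. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Since $\partial V/\partial y_e\geq a$, we have $q(y_e>x)\leq e^{-ax}$.
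Restricting $q$ to a cube of side $a^{-1}\log(n/\varepsilon')$ therefore
removes mass at most $\varepsilon'$. By Fact~\ref{fact}, we can sample $q$, and
estimate $I$, to accuracy $\varepsilon'$ in time polynomial in $n$ and
$1/\varepsilon'$.

Run rounds of the age sampler, with accuracy $\varepsilon/(8j^2)$ in round $j$.
These rounds can be coupled to exact ones so that all of them agree, with
probability at least $1-\varepsilon/4$. Stop after
$N:=\lceil64\varepsilon^{-3}\rceil$ acceptances, and let $N'$ be the number of
rounds used. Every history has positive acceptance probability, so $N'$ is
finite almost surely. Let $\hat I$ be an estimate of $I$ with accuracy
$\varepsilon/4$. Return the first accepted history as $\hat h$, and set
\[
  \hat\Lik:=b(g)\,\hat I\,M\,N/N'\;.
\]

Claim (i) follows from Proposition~\ref{prop:rep} and the coupling. For exact
rounds, $N'$ has mean $N/\rho$ and variance at most $N/\rho^2$. By Chebyshev's
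inequality, $|N'\rho/N-1|\leq\varepsilon/4$ with probability at least
$1-\varepsilon/4$. Together with Proposition~\ref{prop:rep}, this gives (ii).

By Theorem~\ref{thm:accept}, $\rho(G)\geq(\varepsilon/4n)^C$ with probability
at least $1-\varepsilon/4$. If this event, the coupling and the Chebyshev bound
all hold, then $N'\leq2N(4n/\varepsilon)^C$. Round $j$ takes time polynomial in
$n$, $j$ and $1/\varepsilon$, which proves (iii). All constants used in setting
(I) are bounded as long as $(\alpha,\beta)$ stays in a compact set on which
$a>0$. \qed

\subsection{Proof of Theorem~\ref{thm:all}}

We work in setting (II).

\medskip\noindent\emph{Step 1: Moments.}
Under $p$, we have $y_{(i)}\leq2\sum_{j\geq i}\xi_j/j$. These upper bounds are
jointly distributed as twice the order statistics of $n$ independent standard
exponentials. Hence
\[
  \E\sum_ey_e^2\leq8n\;,\qquad
  \E\sum_e(y_e-2\log n)_+\leq2\;,\qquad
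  \E\Bigl(\sum_ey_e-4n\Bigr)_+\leq\frac12\;.
\]
The last bound uses $(x-n)_+\leq x^2/4n$ with $x=\sum_i\xi_i-n$. In particular,
$\E R(y)\leq5$.

If $y_e>2\log n$, then $\partial(V+R)/\partial y_e\geq1$. Therefore
\begin{equation}\label{eq:qtail}
  q(y_e>2\log n+x)\leq e^{-x}\qquad\text{for }x\geq0\;,
\end{equation}
and so $\E\sum_eD_e^2\leq Cn(\log n)^2$. By \eqref{eq:VR}, we have
$\lambda^{-n}\leq I\leq e^{8n}$ and
$\E\exp(\sum_ey'_e/2)\leq(2\lambda e^8)^n$. Jensen's inequality gives
$\E\sum_ey'_e\leq Cn$.

\medskip\noindent\emph{Step 2: Relative entropy.}
Consider any vector of ages $x$ with $Y(x)>0$. Let $i_*$ be the largest index
with $f_{i_*}<1/2$. Then $0<\kappa_{i_*}<\beta-d$ for $d:=1/(4c)$. Since
$K_m$ is nondecreasing, every $j\in[(1-d/2)i_*,i_*]$ satisfies
\[
  \kappa_j\leq\frac{\beta-d}{1-d/2}\leq\beta-\frac d2\;.
\]
Hence $S(x)\geq d^3i_*/8$. Since $f_i^+-f_i\leq3/2$,
\[
  Y(x)\leq\frac32\sum_{j\leq i_*}x_{(j)}\leq3i_*\log n+R(x)\;.
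\]
By \eqref{eq:U}, all vectors of distinct ages therefore satisfy
\[
  -C(S+\log n)-R\;\leq\;U\;\leq\;C(1+S)\log n\;.
\]
Apply \eqref{eq:T1} and Lemma~\ref{lem:stable} with $t=n^{-1/2}$. By Step 1,
\[
  \cK\leq C\sqrt n\,\log n\,\bigl(s(g)+(\log n)^2\bigr)
  \qquad\text{and}\qquad
  |\E U(y)|\leq Cs(g)\log n\;.
\]
From here on, expectations also average over $g=G$. Since
$\log Z=-\cK-\E[U(y)\mid G]$, Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:KZ}
  \E\cK+\E|\log Z|\leq C\sqrt n\,(\log n)^3\;.
\end{equation}

\medskip\noindent\emph{Step 3: Displacements.}
This step adapts an argument of \cite{Kcube}. Fix $e$, and condition on $G$ and
$(y'_j)_{j<e}$. Let $\nu$ be the conditional density of $y'_e$. It satisfies
$\nu(x)\leq e^{\lambda|x-x'|}\nu(x')$, since $\log q$ is $\lambda$-Lipschitz in
each coordinate. We have $y_e=\vartheta(y'_e)$, where $\vartheta$ is the
inverse of $\Theta_e$ in its last variable. Note that $\vartheta(0+)=0$ and
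$\vartheta'(y'_e)=1/\Theta'_e$.

For $\delta\in(0,1]$, the bound $\chi(r)\geq\min((r-1)^2,|r-1|)/4$ implies
$|r-1|\leq\delta+4\chi(r)/\delta$. For $0<x\leq u$, this gives
\[
  |\vartheta(x)-x|\leq\delta u+\frac4\delta\int_0^u\chi(\vartheta'(x'))\,dx'\;.
\]
Integrate against $\nu$ over $(0,u]$, and use
$\int_0^u\nu\leq ue^{\lambda u}\nu(x')$ for $x'\leq u$. After removing the
conditioning,
\[
  \E\bigl[|D_e|\,\mathbf{1}\{y'_e\leq u\}\bigr]
  \leq\delta u+\frac{4ue^{\lambda u}}{\delta}\,\E\chi(1/\Theta'_e)\;.
\]
Now sum over $e$. By \eqref{eq:T2} and the bound $\E\sum_ey'_e\leq Cn$,
\[
  \E\sum_e\min(|D_e|,1)
  \leq\delta un+\frac{4ue^{\lambda u}}{\delta}\,\E\cK+\frac{Cn}{u}\;.
\]
Choose $u=(\log n)/(8\lambda)$ and $\delta=n^{-1/8}$. By \eqref{eq:KZ}, the
right-hand side is at most $Cn/\log n$.

Let $\sigma$ and $\sigma'$ be the permutations induced by $y$ and $y'$. Given
$G$, the first has the posterior law. By the Cauchy--Schwarz inequality and
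Lemma~\ref{lem:stable},
\[
  \E\sum_e|\sigma(e)-\sigma'(e)|=2\,\E\sum_ir_i
  \leq2n^{3/2}\Bigl(\E\sum_i(r_i/i)^2\Bigr)^{1/2}
  \leq\frac{Cn^2}{\sqrt{\log n}}\;.
\]

\medskip\noindent\emph{Step 4: The algorithm.}
By \eqref{eq:qtail} and Fact~\ref{fact}, we can sample $q$ and estimate $I$ to
accuracy $1/n$ in polynomial time. Let $\hat\sigma$ be the permutation induced
by the sample. It can be coupled to equal $\sigma'$ with probability at least
$1-1/n$, which gives the first claim.

Truncate the estimate $\hat I$ to the interval $[\lambda^{-n},e^{8n}]$, so that
$\E|\log\hat I-\log I|\leq C$. Set $\hat\ell:=\log b(g)+B+\log\hat I$. By
\eqref{eq:pq}, $\log\Lik(g)=\log b(g)+B+\log I+\log Z$, and the second claim
follows from \eqref{eq:KZ}. \qed

\subsection{Proofs for Section~\ref{sec:ex}}

\begin{proof}[Proof of Corollary~\ref{cor:risk}]
Draw $N$ independent permutations $\hat\sigma$ as in Theorem~\ref{thm:all}. Let
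$\hat\mu_v$ be the empirical law of $2\min_{e\ni v}\hat\sigma(e)$, and let
$\hat T_v$ be a median of $\hat\mu_v$. Given $G$, let $\mu'_v$ be the law of one
such value, and $\mu_v$ the posterior law of $T_v$.

The absolute loss is $1$-Lipschitz, so the posterior risk of $\hat T_v$ exceeds
the minimum by at most $2W_1(\mu_v,\hat\mu_v)$, where $W_1$ is the Wasserstein
distance. All three laws are supported on $[2n]$, which gives
$\E W_1(\mu'_v,\hat\mu_v)\leq n/\sqrt N$. Under the coupling of
Theorem~\ref{thm:all},
\[
  \Bigl|T_v-2\min_{e\ni v}\hat\sigma(e)\Bigr|
  \leq1+2\sum_{e\ni v}|\sigma(e)-\hat\sigma(e)|\;.
\]
Each edge has at most two vertices, so
$\E\sum_vW_1(\mu_v,\mu'_v)\leq Cn^2/\sqrt{\log n}$. Taking $N=n$ proves the
first claim.

If $\eta<3$, use instead the values $T_v$ of histories from
Theorem~\ref{thm:main}, with accuracy $\varepsilon'$. Abort any run that
exceeds the time bound, and replace its output by an arbitrary history. The
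excess risk is then at most $Cn^2(\varepsilon'+N^{-1/2})$, which is below
$\varepsilon$ for polynomially large $N$ and $1/\varepsilon'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bayes}]
Set $\varepsilon':=\varepsilon/(N+6)$. For each of the $N$ parameter values,
run the algorithm of Theorem~\ref{thm:main} with accuracy $\varepsilon'$. Abort
it at the time bound, and in that case set its estimate to $0$. Draw
$\hat\theta$ with probability proportional to the product of prior and
estimate, or arbitrarily if all estimates vanish. Obtain $\hat h$ from a fresh
run with parameter $\hat\theta$, under the same time bound.

With probability at least $1-N\varepsilon'$, all completed runs have relative
error at most $\varepsilon'$. The expected posterior mass of the aborted values
equals the probability that the run for the true $\theta$ is aborted, and this
is at most $\varepsilon'$. Hence the laws of $(G,\hat\theta)$ and $(G,\theta)$
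are within $(N+4)\varepsilon'$ in total variation. By parts (i) and (iii) of
Theorem~\ref{thm:main}, the final run adds an error of at most $2\varepsilon'$.
\end{proof}

\end{document}
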